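\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dra}{\dashrightarrow}

\title[Zariski dense orbits]{Zariski dense orbits for polarized endomorphisms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zariski dense orbits, polarized endomorphisms, inseparable maps}
\subjclass[2020]{Primary 37P55, Secondary 14G17}

\begin{document}

\begin{abstract}
We establish the Ghioca--Saleh conjecture on Zariski dense orbits for all polarized endomorphisms, separable or not, of arbitrary projective varieties, provided that the endomorphism is defined over $\overline{\mathbb F_p}$ or the ground field has transcendence degree at least two.
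\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $k=\overline{\mathbb F_p}$, and $F$ is the map raising coordinates to the $p$-th power. The perfect closure of a domain $R$ is $R^{\perf}$. Varieties and subvarieties are integral. A subvariety $Z$ is \emph{periodic} under $\Phi$ if $\Phi^m(Z)=Z$ for some $m\ge1$.

An endomorphism $\Phi$ of a projective variety is \emph{polarized with factor $q$} if $\Phi^*L\cong L^{\otimes q}$ for an ample line bundle $L$ and an integer $q\ge2$. Such a map is finite and surjective.

\subsection{The conjecture in characteristic zero}
Zhang \cite{Zh} conjectured that every polarized endomorphism over a number field has an algebraic point with Zariski dense orbit. This led to a general conjecture \cite{AC,MS}: over an algebraically closed field of characteristic $0$, a dominant rational self-map has a dense orbit unless it has a non-constant invariant rational function. See \cite{X1} for endomorphisms of surfaces and for further references.

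\subsection{The conjecture in positive characteristic}
In characteristic $p$ the Frobenius map is a second obstruction. Ghioca and Saleh predicted that there is no other.

\begin{conjecture}[{\cite[Conjecture 1.2]{GS3}}]\label{conj}
Let $K$ be an algebraically closed field of transcendence degree $d\ge1$ over $k$, and let $\Phi$ be a dominant rational self-map of a quasiprojective variety $X$ over $K$. Then one of the following holds.
\begin{itemize}
\item[(A)] Some point of $X(K)$ has a Zariski dense orbit.
\item[(B)] Some non-constant rational function on $X$ is $\Phi$-invariant.
\item[(C)] A dominant rational map semiconjugates an iterate of $\Phi$ to a power of the Frobenius of a variety of dimension greater than $d$ defined over a finite field.
\end{itemize}
\end{conjecture}

They proved this for regular self-maps of tori \cite{GS1} and of split semiabelian varieties defined over $k$ \cite{GS2}, and for group endomorphisms of $\mathbb G_a^N$ defined over $k$ \cite{GS3}. Their proofs use Mordell--Lang theorems and so need a group law.

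Without a group law, Xie \cite{X2} obtained (A) or (B) in three situations: for automorphisms of projective surfaces, for endomorphisms of smooth projective varieties whose first dynamical degree exceeds the higher ones, and after adjoining $\dim X$ independent variables to a field of definition. The first two situations contain no polarized map of dimension at least $2$. For such maps, without extending the field, \cite{X2} provides a point with infinite orbit.

\subsection{Our results}
We treat the setting of Zhang's original question. There is no restriction on the dimension, geometry or singularities of $X$, or on the inseparability of $\Phi$.

\begin{theorem}\label{thm:main}
Let $K$ be an algebraically closed field of transcendence degree $d\ge1$ over $k$. Let $\Phi$ be a polarized endomorphism, with factor $q$, of a projective variety $X$ over $K$. Assume that $(X,\Phi)$ is defined over $k$, or that $d\ge2$. Then exactly one of the following holds.
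\begin{itemize}
\item[(A)] Some point of $X(K)$ has a Zariski dense orbit.
\item[(C)] We have $q=p^a$ and $d<\dim X$, and there are $m\ge1$ and a dominant rational map $\tau:X\dra\mathbb A^{d+1}$ with $\tau\circ\Phi^m=F^{am}\circ\tau$.
\end{itemize}
\end{theorem}

In particular, under these hypotheses a dense orbit exists if $\Phi$ is separable, if $q$ is not a power of $p$, or if $\dim X\le d$.

For a large class of varieties we can then treat all surjective endomorphisms. The class includes Mori dream spaces, such as projective toric varieties.

\begin{theorem}\label{thm:mds}
Let $X$ be a normal projective variety over $K$ with $\operatorname{Pic}(X)_{\mathbb Q}=N^1(X)_{\mathbb Q}$, whose nef cone is generated by finitely many semiample classes. Let $\Phi$ be a surjective endomorphism of $X$. If $(X,\Phi)$ is defined over $k$, or if $d\ge2$, then Conjecture~\ref{conj} holds for $\Phi$.
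\end{theorem}

\subsection{Discussion of our proof}
To a dominant self-map in dimension $n$ we attach $n$ rational numbers, its \emph{slopes}. Roughly, a slope $t$ is a direction in which $\Phi$ is as inseparable as $F^t$. We call a periodic subvariety \emph{full} if it accounts for all slopes below $\log_pq$, in the sense of Definition~\ref{def:full}. The proof has two halves.

First, the orbit of a suitable complete intersection curve of high degree is dense in a full subvariety. If a direction of slope $t$ with $p^t<q$ were missing, we could transport a conormal vector along a backward orbit of $F^{-t}\circ\Phi$. Heights decay geometrically along this orbit, so we would get a conormal vector to the curve of small height. This contradicts the positivity of its normal bundle.

Second, proper full subvarieties that are generic over the Frobenius quotient of $X$ are not Zariski dense. We prove this with a Casorati determinant which vanishes to high order along many of them at once. The closest earlier results are Cantat's theorem on totally invariant hypersurfaces \cite{Ca} and the finiteness results of Meng and Zhang for separable maps \cite{MZ}.

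Several ingredients are adapted from elsewhere. Section~\ref{sec:slopes} uses Cohn's limit degree \cite{Co}, in the spirit of \cite{CH} and of Zink's treatment of $p$-divisible groups \cite{Zi}. Bases adapted to several filtrations are a device from Diophantine approximation \cite{CZ,RV}. Our use of Hrushovski's theorem follows \cite{Fa,Am}.

\subsection{Discussion of possible extensions}
One polarized case of Conjecture~\ref{conj} is not settled here: $d=1$ with $\Phi$ not defined over $k$. In that case the coefficients of $\Phi$ contribute to the height at every backward step, and the series in \eqref{eq:sum} may diverge. Our method also needs heights to decrease along backward orbits. It therefore does not reach general birational maps, and it does not contain the theorem of \cite{GS3}.

\subsection{Plan for our paper}
Section~\ref{sec:back} collects background and Section~\ref{sec:slopes} develops the slopes. Section~\ref{sec:red} contains the non-density result, which reduces Theorem~\ref{thm:main} to finding full orbit closures. Section~\ref{sec:proof} constructs them and proves both theorems.

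\section{Technical background}\label{sec:back}

\subsection{Some known results}

\begin{fact}[\cite{Hr,Va}]\label{fact:H}
Let $X$ be a projective variety over $k$, let $\Phi$ be a dominant endomorphism and let $U$ be a dense open subset, all defined over $\mathbb F_{p^\ell}$. Then $\Phi(P)=F^{\ell j}(P)$ for some $P\in U(k)$ and $j\ge1$.
\end{fact}

\begin{fact}[\cite{Co}]\label{fact:Cas}
Let $\psi$ be an endomorphism of a field. If $u_0,\dots,u_{N-1}$ are linearly independent over the fixed field of $\psi$, then $\det(\psi^ju_l)_{0\le j,l<N}\ne0$.
\end{fact}

\begin{fact}\label{fact:val}
Let $A=\Lambda[z_1,\dots,z_M]$ be a domain of dimension $e$ over a field $\Lambda$. Let $w$ be a nontrivial real valuation of $\operatorname{Frac}A$, trivial on $\Lambda$, whose residue field has transcendence degree $e-1$ over $\Lambda$. Then there is $c$ such that $w(P(z))\le c\deg P$ for all polynomials $P$ with $P(z)\neq0$.
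\end{fact}

Indeed, by Zariski's theorem $w$ is proportional to the order along a prime divisor on a normal projective model. On that model the divisor of zeros of $P(z)$ has degree $O(\deg P)$.

\subsection{Heights}\label{subsec:h}
Let $C$ be a smooth projective curve over $k$ and put $\KK=\overline{k(C)}$. A $\KK$-point $z$ of projective space is a morphism from a finite cover $\pi:C'\to C$, and we set $h(z)=\deg z^*\OO(1)/\deg\pi$. The height of a vector or matrix $a$ is $h(1:a)$.

We have $h(Fz)=p\,h(z)$, and $h(BB')\le h(B)+h(B')$ for matrices. Let $G$ be a $k$-morphism from a locally closed subset of a product of projective spaces to affine space. Then
\[
h(G(z_1,\dots,z_s))\le c\,(h(z_1)+\dots+h(z_s)),
\]
where $c$ depends only on $G$. There is no additive constant, because $G$ is locally given by forms with coefficients in $k$.

\subsection{Periodic subvarieties of products}

\begin{lemma}\label{lem:prod}
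For $1\le i\le s$, let $\Phi_i$ be an endomorphism of a projective variety $X_i$ with $\Phi_i^*L_i\cong L_i^{\otimes q_i}$, where $L_i$ is ample and $q_1>\dots>q_s\ge1$. Then every periodic subvariety $Z\subseteq\prod X_i$ is the product of its projections.
\end{lemma}

\begin{proof}
After passing to an iterate, $Z$ is invariant. Let $A_j$ be the dimension of its projection to the first $j$ factors, and let $\dim Z-A'_j$ be the dimension of its projection to the remaining ones. Then $A_j\ge A_j'$. The intersection numbers $\prod L_i^{A_i-A_{i-1}}\cdot Z$ and $\prod L_i^{A'_i-A'_{i-1}}\cdot Z$ are positive. By the projection formula, $\prod q_i^{A_i-A_{i-1}}$ and $\prod q_i^{A'_i-A'_{i-1}}$ both equal the degree of the map on $Z$. Hence
\[
\sum_{j<s}(A_j-A_j')\log(q_j/q_{j+1})=0.
\]
So $A_1=A_1'$, which means that the first projection splits off. We conclude by induction.
\end{proof}

\begin{cor}\label{cor:rigid}
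If a polarized endomorphism is defined over $k$, then its periodic subvarieties over any algebraically closed extension of $k$ are defined over $k$.
\end{cor}

\begin{proof}
Such a subvariety is defined over $k(T)$ for a projective variety $T$. Apply Lemma~\ref{lem:prod} to its closure in $X\times T$, with the identity map on $T$.
\end{proof}

\section{Slopes of a self-map with respect to the Frobenius}\label{sec:slopes}

In this section $E$ is a function field of dimension $n$ over an algebraically closed field $K$ of characteristic $p$, and $\phi:E\to E$ is a $K$-embedding, extended to $E^{\perf}$.

\subsection{Definition of the slopes}
For integers $b\ge1$ and $a$, put
\[
\psi_{b,a}(u)=\phi^b(u)^{1/p^a},\qquad s(b,a)=\log_p[E\cdot\psi_{b,a}E:E].
\]
Then $s(b,a)=0$ for $a\le0$, and $s(b+b',a+a')\le s(b,a)+s(b',a')$.

Let $M=E\cdot\psi_{b,a}E$, and let $\rho_1,\rho_2$ be the dimensions of the subspaces of $\Omega_M$ spanned by $dE$ and by $d(\psi_{b,a}E)$. We have
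\[
[M:M^p]=p^n,\qquad E\cdot M^p=E\cdot\psi_{b,a-1}E,\qquad \psi_{b,a}E\cdot M^p=(E\cdot\psi_{b,a+1}E)^p.
\]
Thus $s(b,a)-s(b,a-1)=n-\rho_1$ and $s(b,a+1)-s(b,a)=\rho_2$. Since the two subspaces span $\Omega_M$,
\begin{equation}\label{eq:mu}
\mu(b,a):=s(b,a+1)-2s(b,a)+s(b,a-1)=\rho_1+\rho_2-n\ge0.
\end{equation}
If $p^a\ge[E:\phi E]^b$, then $M$ is separable over $\psi_{b,a}E$, so $\rho_2=n$. Therefore
\[
s(b,a)=\sum_{i=1}^n\max(0,a-e_i(b))
\]
for integers $0\le e_i(b)=O(b)$, of which exactly $\mu(b,a)$ are equal to $a$.

For rational $t$, subadditivity shows that $s(b,bt)/b$ converges to its infimum $\sigma(t)$ as $b\to\infty$ with $bt\in\mathbb Z$. Taking a subsequence of $b=N!$ along which each $e_i(b)/b$ converges, we get
\begin{equation}\label{eq:sigma}
\sigma(t)=\sum_{i=1}^n\max(0,t-t_i),\qquad s(b,a)\ge b\,\sigma(a/b),
\end{equation}
with real numbers $t_i\ge0$. These are the \emph{slopes} of $\phi$, and the first formula defines $\sigma$ on $\mathbb R$. The construction gives a criterion:
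\begin{itemize}
\item[$(*)$] if $\mu(b,bt)\ge c$ for all sufficiently divisible $b$, then $t$ is a slope of multiplicity at least $c$.
\end{itemize}

The slopes of $\phi^m$ are the $mt_i$. A \emph{modification} of $E$ is a $\phi$-stable finite extension of $E$ inside $E^{\perf}$. It lies in some $E^{1/p^c}$, so passing to it changes $s$ by at most $nc$ and preserves the slopes.

For a periodic subvariety $Z$ of an endomorphism $\Phi$, with $\Phi^m(Z)=Z$, the slopes of $Z$ are those of $\Phi^m|_Z$ divided by $m$. We write $\sigma_Z$ for the corresponding function. Extending the algebraically closed ground field does not change it.

\subsection{Split linear relations}\label{subsec:split}
Let $G'\subseteq T'\oplus T$ and $G''\subseteq T\oplus T''$ be subspaces, where all five spaces have dimension $n$. Let $I',I''$ be the images of $G',G''$ in $T$, and put
\[
T^+=\{v:(v,0)\in G''\},\qquad T^-=\{v:(0,v)\in G'\},\qquad T^0=I'\cap I''.
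\]
We call $(G',G'')$ \emph{split} if $T=T^+\oplus I'=T^-\oplus I''$. In that case $I''=T^+\oplus T^0$, $I'=T^0\oplus T^-$ and $T=T^+\oplus T^0\oplus T^-$.

Suppose that $G_j\subseteq T_j\oplus T_{j+1}$ is a chain in which consecutive pairs are split. Then
\begin{equation}\label{eq:G}
G_j=(T_j^+\oplus0)\oplus\operatorname{graph}(A_j)\oplus(0\oplus T_{j+1}^-)
\end{equation}
for an isomorphism $A_j:T_j^0\to T_{j+1}^0$, and the three dimensions are independent of $j$. For $i<j$, a sequence $(v_i,\dots,v_j)$ with all $(v_l,v_{l+1})\in G_l$ is freely and uniquely determined by
\begin{equation}\label{eq:sol}
(v_i^+,v_j^0,v_j^-)\in T_i^+\oplus T_j^0\oplus T_j^-.
\end{equation}
So these sequences form a space of dimension $n$ which injects into $T_i\oplus T_j$. The ranks of its projections to $T_i$ and $T_j$ add up to $n+\dim T^0$.

\subsection{Ordinary models}
Given $\psi=\psi_{b,a}$ with $a\ge0$, let $E_{[i,j]}$ be the compositum of $\psi^iE,\dots,\psi^jE$. Let $T_{[i,j]}$ be the space of derivations $E_{[i,j]}\to E^{\perf}$, which has dimension $n$, and write $T_i=T_{[i,i]}$.

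\begin{lemma}\label{lem:markov}
Suppose that $[E_{[0,N]}:E]=[E_{[0,1]}:E]^N$ for all $N$. Then for all large $N$ we have $E_{[0,N]}=E\cdot\psi^NE$, and the pair $(T_{[0,N]},T_{[N,2N]})$ is split.
\end{lemma}

\begin{proof}
Put $G'=T_{[0,N]}$ and $G''=T_{[N,2N]}$, with images $I',I''$ in $T_N$. By the hypothesis, $E_{[0,2N]}=E_{[0,N]}\otimes_{\psi^NE}E_{[N,2N]}$. Hence $T_{[0,2N]}=G'\times_{T_N}G''$. This space has dimension $n$, so $I'+I''=T_N$.

The rank of $T_{[i,j]}\to T_j$ depends only on $j-i$ and is non-increasing in it. Take $N$ so large that it has reached its final value $\rho$. Then $T_{[0,2N]}$ and $G''$ have the same image in $T_{2N}$. So $G''$ is spanned by the image of $T_{[0,2N]}$ and by $H=\ker(G''\to T_{2N})$. It follows that $T_N$ is spanned by $I'$ and the image of $H$. As $\dim I'=\rho$ and $\dim H=n-\rho$, the space $H$ maps isomorphically onto a complement of $I'$.

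In particular, no nonzero derivation of $E_{[N,2N]}$ kills $\psi^NE\cdot\psi^{2N}E$. This extension is purely inseparable, hence trivial, which gives the first assertion. The second splitting condition follows by reversing the roles of the two ends.
\end{proof}

\begin{definition}
We call $\phi$ \emph{ordinary} if its slopes are integers and, for each slope $t$ and $\psi=\psi_{1,t}$, the pair $(T_{[0,1]},T_{[1,2]})$ is split with $\dim T^0$ equal to the multiplicity of $t$.
\end{definition}

\begin{proposition}\label{prop:ord}
The slopes are rational. For fixed $a\ge0$ and $b\ge1$ we have
\[
s(Nb,Na)=Nb\,\sigma(a/b)+O(1).
\]
There is a modification of $E$ on which every sufficiently divisible iterate of $\phi$ is ordinary.
\end{proposition}

\begin{proof}
Let $\psi=\psi_{b,a}$. The degrees $[E_{[0,N+1]}:E_{[0,N]}]$ are non-increasing, so they equal some $p^\delta$ for all $N\ge\ell$. Lemma~\ref{lem:markov} applies to the modification $E_{[0,\ell]}$, on which therefore $s(Nb,Na)=N\delta$ for large $N$. Hence $\delta=b\sigma(a/b)$. This gives the displayed estimate, and also
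\begin{equation}\label{eq:chain}
\log_p[E_{[0,N]}:E]=Nb\,\sigma(a/b)+O(1).
\end{equation}
Since $\sigma$ takes rational values at rational points, \eqref{eq:sigma} shows that the slopes are rational.

Pass to an iterate with integer slopes. Let $u_1>\dots>u_g$ be their distinct values and put $\psi_i=\psi_{1,u_i}$. For $\ell\in\mathbb Z_{\ge0}^g$, let $E(\ell)$ be the compositum of the fields $\psi_1^{m_1}\cdots\psi_g^{m_g}E$ with $0\le m_i\le\ell_i$. Each such field lies in one with the same $\sum m_i$ and with $m$ of the form $(\ell_1,\dots,\ell_{i-1},m_i,0,\dots,0)$. Thus, with $\mathbf e_i$ the standard basis vectors,
\[
[E(\ell):E]\le\prod_i[E(\ell_i\mathbf e_i):E].
\]
By \eqref{eq:chain}, the integer $\log_p[E(\ell):E]-\sum\ell_i\sigma(u_i)$ is bounded above. Choose $\ell$ maximizing it, and replace $E$ by $E(\ell)$.

Since $E(\ell+\mathbf e_i)=E(\ell)\cdot\psi_iE(\ell)$, we now have $s(1,u_i)\le\sigma(u_i)$. For $\psi=\psi_i$ this gives
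\[
N\sigma(u_i)\le s(N,Nu_i)\le\log_p[E_{[0,N]}:E]\le Ns(1,u_i)\le N\sigma(u_i).
\]
So Lemma~\ref{lem:markov} applies to every $\psi_i$ and yields the splitting for $\phi^N$, with $N$ large.

Finally, the inequality in \eqref{eq:sigma} is an equality at $(N,Nu_i)$, so $\mu(N,Nu_i)$ is at least the multiplicity of $u_i$. As $\sum_a\mu(N,a)=n$, the two are equal. By \eqref{eq:mu}, $\mu(N,Nu_i)=\dim T^0$.
\end{proof}

\subsection{Slopes under specialization}

\begin{lemma}\label{lem:general}
Let $\Phi$ be a surjective endomorphism of a projective variety $X$ over $\overline{k(B)}$, spread out over the $k$-variety $B$. For $b$ in a dense open subset of $B(k)$, the map $\Phi_b$ has the same slopes as $\Phi$.
\end{lemma}

\begin{proof}
We may replace $\Phi$ by an iterate, $X$ by its normalization in a modification, and $B$ by a generically finite cover. So assume that $\Phi$ is ordinary. Let $t$ be a slope of multiplicity $c$, and let $\Gamma$ be the image of $z\mapsto(F^tz,\Phi z)$.

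For general $z$, the varieties $F^t\Gamma$ and $\Gamma$ are smooth at $(F^{2t}z,F^t\Phi z)$ and $(F^t\Phi z,\Phi^2z)$, and their tangent spaces form a split pair with $\dim T^0=c$. These conditions spread out, so they hold at a general point of a general fibre $X_b$.

Consider the fibre product of $F^{(N-1)t}\Gamma_b,\dots,F^t\Gamma_b,\Gamma_b$. It contains the $n$-dimensional image of $z\mapsto(F^{(N-j)t}\Phi_b^jz)_{0\le j\le N}$. At a general point of that image its tangent space has dimension $n$ by \eqref{eq:sol}, so the two schemes agree there. The injectivity and rank statements following \eqref{eq:sol} now give $\mu(N,Nt)=c$ for $\Phi_b$ and every $N$. We conclude by $(*)$, since the multiplicities add up to $n$.
\end{proof}

\begin{lemma}\label{lem:val}
Let $(A,\mathfrak m)$ be a local subring of $E$ with $\phi A\subseteq A$ and $\phi\mathfrak m\subseteq\mathfrak m$. Suppose that $E'=A/\mathfrak m$ is a function field over an algebraically closed field on which $\phi$ acts trivially, and let $\sigma'$ be its slope function. Suppose that $A$ is dominated by a valuation $w$ of $E$ whose residue field $\kappa$ is finitely generated over $E'$. Then:
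\begin{itemize}
\item[(i)] $\sigma'\le\sigma$.
\item[(ii)] If $w$ is discrete and $\sigma'(a/b)=\sigma(a/b)$ with $a\ge0$, then there is $\epsilon>0$ such that $w(\psi_{b,a}^Nu)\ge\epsilon$ for all $u\in\mathfrak m$ and $N\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi=\psi_{b,a}$ and extend $w$ to $E^{\perf}$. Let $r_N$ be the ramification index of $E\cdot\psi^NE$ over $E$. The residue field of $E\cdot\psi^NE$ contains $\kappa\cdot\psi^NE'$. Let $c$ be the degree of $\kappa$ over a purely transcendental extension of $E'$ over which it is finite. Then
\[
p^{s(Nb,Na)}\ge r_N[\kappa\cdot\psi^NE':\kappa]\ge\frac{r_N}{c}[E'\cdot\psi^NE':E']\ge\frac{r_N}{c}\,p^{Nb\sigma'(a/b)}.
\]
Letting $N\to\infty$ gives (i). In case (ii), Proposition~\ref{prop:ord} shows that $r_N$ is bounded. The claim follows because $w(\psi^Nu)$ is a positive element of $r_N^{-1}w(E^*)$ for $u\neq0$.
\end{proof}

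Every proper subvariety is the centre of a divisorial valuation. So (i) shows that $\sigma_{Z'}\le\sigma_Z$ for periodic subvarieties $Z'\subseteq Z$.

\section{Reductions for our main result}\label{sec:red}

In this section $K$ is algebraically closed of finite transcendence degree $d\ge0$ over $k$. The map $\Phi$ is a polarized endomorphism, with factor $q$, of a normal projective variety $X$ of dimension $n$ over $K$. We put $E=K(X)$ and $\phi=\Phi^*$. We embed $X$ by a high power of the polarization, so that $\Phi$ is given by forms $f_0,f_1,\dots$ of degree $q$ without common zero on $X$.

\begin{definition}\label{def:full}
A periodic subvariety $Z\subseteq X$ is \emph{full} if $\sigma_Z(\log_pq)=\sigma_X(\log_pq)$.
\end{definition}

This definition makes sense for non-normal $X$ as well. It is unaffected by iteration and by modification.

\begin{lemma}\label{lem:irr}
If $q$ is not a power of $p$, then $X$ is the only full subvariety.
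\end{lemma}

\begin{proof}
Suppose that $Z\ne X$ is full; we may assume $\Phi(Z)=Z$. The number $\log_pq$ is irrational and the slopes are rational. So the non-negative function $\sigma_X-\sigma_Z$ is affine near $\log_pq$, and therefore vanishes at some rational $a/b>\log_pq$.

Let $w$ be a divisorial valuation centred at $Z$. Choose an affine chart meeting $Z$ and a polynomial function $u\neq0$ on it which vanishes on $Z$. Lemma~\ref{lem:val} gives $w(\phi^{Nb}u)\ge\epsilon p^{Na}$. But $\phi^{Nb}u$ is a polynomial of degree $O(q^{Nb})$ divided by a unit of $\OO_{X,Z}$. This contradicts Fact~\ref{fact:val}.
\end{proof}

For the rest of the section assume $q=p^a$, put $\psi=\psi_{1,a}$, and consider the field
\[
\Lambda=\{u\in E^{\perf}:\psi^mu=u\text{ for some }m\ge1\}\supseteq k.
\]
Choose a transcendence basis $\tau_1,\dots,\tau_r\in E$ of $\Lambda$ over $k$, and $m$ such that $\psi^m$ fixes it.

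\begin{lemma}\label{lem:C}
The map $\tau=(\tau_1,\dots,\tau_r):X\dra\mathbb A^r$ is dominant, and $\tau\circ\Phi^m=F^{am}\circ\tau$.
\end{lemma}

\begin{proof}
Only dominance needs proof. Suppose there is a $K$-linear relation among monomials in the $\tau_i$. Take a shortest one, with some coefficient equal to $1$. Applying $\psi^m$ and subtracting shows that its coefficients lie in $\mathbb F_{q^m}$, a contradiction.
\end{proof}

We call $Z$ \emph{horizontal} if the $\tau_i$ are regular at its generic point and their restrictions to $Z$ are algebraically independent over $k$. Since $X$ is normal, this implies $\Lambda\subseteq\OO_{X,Z}^{\perf}$.

\begin{proposition}\label{prop:nondense}
All full horizontal subvarieties $Z\ne X$ lie in one proper closed subset of $X$.
\end{proposition}

\begin{proof}
We may disregard those $Z$ contained in the hyperplane $\{X_0=0\}$.

\emph{Step 1: a filtered ring.}
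Let $z$ be the finite list formed by the affine coordinates $X_i/X_0$, the coefficients of the $f_i$, and a transcendence basis of $K/k$. Put $A=\Lambda[z]$ and $e=\dim A$. Let $V_D\subseteq A$ be the space of polynomials in $z$ of degree at most $D$. Then $\dim_\Lambda V_D\sim cD^e$ with $c>0$, and $E^{\perf}$ is algebraic over $\operatorname{Frac}A$.

Iterating the forms $f_i$ gives
\begin{equation}\label{eq:P}
\phi^j(z_i)=P_{j,i}/P_j,\qquad P_{j,i},P_j\in V_{3q^j},
\end{equation}
where $P_j$ is the dehomogenized zeroth coordinate of $\Phi^j$. It is a unit of $\OO_{X,Z}$ whenever $\Phi^j(Z)=Z$.

\emph{Step 2: order functions.}
Let $Z\ne X$ be full and horizontal, of period $m_Z$, and let $w$ be a divisorial valuation of $E/K$ centred at $Z$. On $\OO_{X,Z}^{\perf}\supseteq A$ define
\[
\nu(u)=\inf_{j\ge0}w(\psi^{jm_Z}u).
\]
Then $0\le\nu\le w$, and
\[
\nu(u+u')\ge\min(\nu(u),\nu(u')),\quad \nu(uu')\ge\nu(u)+\nu(u'),\quad \nu(\psi^{m_Z}u)\ge\nu(u).
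\]
Multiplication by a unit does not change $\nu$.

By Lemma~\ref{lem:val}(ii), $\nu$ is positive on the maximal ideal. This ideal meets $A\setminus\{0\}$, because $A$ has transcendence degree $d+n>d+\dim Z$ over $k$. Moreover $w$ is trivial on $\Lambda$ and its residue field has transcendence degree $d+n-1$ over $k$, so Fact~\ref{fact:val} applies to $A$. We can therefore rescale $w$ so that
\begin{equation}\label{eq:norm}
\sup\{\nu(u)/D: D\ge1,\ 0\ne u\in V_D\}=1.
\end{equation}

\emph{Step 3: simultaneous vanishing.}
Put $\theta=2^{-e-5}$. We claim that for any finite collection of such subvarieties $Z_i$, with order functions $\nu_i$, there are $D'\ge1$ and $0\ne\Delta\in V_{D'}$ with $\nu_i(\Delta)\ge\theta D'$ for all $i$.

For large and sufficiently divisible $D$ there are $0\ne s_i\in V_D$ with $\nu_i(s_i)\ge D/2$, and $N:=\dim V_{2D}\le2^{e+1}\dim V_D$. For each $i$ choose a basis of $V_{2D}$ containing a basis of $s_iV_D$. Let $m$ be a multiple of all the periods such that $\psi^m$ fixes the transition matrices between these bases. For any one basis $(u_l)$, put
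\[
\delta=\det(\psi^{mj}u_l)_{0\le j,l<N}.
\]
This is nonzero by Fact~\ref{fact:Cas}. Up to a factor in $\Lambda^*$, it does not depend on which of our bases is used. Computing with the $i$-th basis gives
\[
\nu_i(\delta)\ge\tfrac D2\dim V_D\ge2^{-e-2}ND.
\]
With $J=m(N-1)$, set
\[
\Delta=\delta^{q^J}\prod_{j}P_{mj}^{2Dq^{J-mj}}=\det\Big(\big(P_{mj}^{2D}\,\phi^{mj}u_l\big)^{q^{J-mj}}\Big).
\]
Since $\phi\Lambda=\Lambda$, \eqref{eq:P} shows that $\Delta\in V_{6NDq^J}$. Also $\nu_i(\Delta)\ge2^{-e-2}NDq^J$. This proves the claim.

\emph{Step 4: a dimension count.}
Suppose that the proposition fails. Put $\Delta_0=1$. Given $Z_1,\dots,Z_j$, take $\Delta_j$ from Step 3, and choose $Z_{j+1}$ such that $\Delta_j$ is a unit at its generic point.

Fix $M\geq1$, and let $D$ be large and sufficiently divisible. After raising the $\Delta_j$ to suitable powers, we have $\Delta_j\in V_D$ and $\nu_i(\Delta_j)\ge\theta D$ for $i\le j<M$. Consider the subspaces
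\[
W_j=\Delta_jV_{\theta D/2}\subseteq V_{2D},\qquad 0\le j<M.
\]
By \eqref{eq:norm}, $\nu_{j+1}\le\theta D/2$ on $W_j\setminus\{0\}$, whereas $\nu_{j+1}\ge\theta D$ on $\sum_{l>j}W_l$. So the sum of the $W_j$ is direct, and $M\dim V_{\theta D/2}\le\dim V_{2D}$. Letting $D\to\infty$ gives $M\le(4/\theta)^e$. This is absurd, as $M$ was arbitrary.
\end{proof}

If $q$ is not a power of $p$, we put $r=0$ and call every subvariety horizontal. Proposition~\ref{prop:nondense} then remains true by Lemma~\ref{lem:irr}. It now suffices to find an orbit closure which is full and horizontal and is not contained in a given proper closed subset.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:mds}}\label{sec:proof}

\begin{proposition}\label{prop:curve}
Let $\Phi$ be a polarized endomorphism of a projective variety $X$ over $k$. Let $\Sigma\subsetneq X$ be closed and let $g$ be a non-constant rational function. Then there are a curve $C\not\subseteq\Sigma$, on which $g$ is generically defined and non-constant, and a full subvariety $Z\supseteq C$, such that
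\[
Z\subseteq\overline{\textstyle\bigcup_{j\ge J}\Phi^j(C)}\qquad\text{for every }J\ge0.
\]
\end{proposition}

\begin{proof}
If $n=\dim X=1$, take $C=Z=X$. Assume $n\ge2$. We may replace $X$ by its normalization in a modification and $\Phi$ by an iterate, provided that we keep $C$ out of the locus where this cover is not radicial. So we assume that $X$ is normal and embedded by a power of the polarization, that $X$ and $\Phi$ are defined over $\mathbb F_{p^\ell}$, and that $\Phi$ is ordinary with all slopes divisible by $\ell$.

For each slope $t<\log_pq$ we write $\psi=F^{-t}\circ\Phi$, acting on points with values in perfect rings. Its graph is
\[
\Gamma=\{(z,z'):\Phi z=F^tz'\}_{\rm red}\subseteq X\times X,
\]
with function field $E\cdot\psi_{1,t}E$.

\emph{Step 1: choice of the curve.}
Choose a dense affine open set $U$, the complement of a hypersurface defined over $\mathbb F_{p^\ell}$, with the following properties.
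\begin{itemize}
\item $U$ is smooth and $\Omega_U$ is free. We fix a basis.
\item Near each point of $U$, the map $\Phi$ is a finite radicial map followed by an \'etale map.
\item For each slope $t<\log_pq$, if $z,\psi z,\psi^2z\in U$, then $\Gamma$ is smooth at $(z,\psi z)$ and $(\psi z,\psi^2z)$. Its tangent spaces there form a split pair, with summands of constant dimension.
\end{itemize}

Let $\KK$ be any field as in Section~\ref{subsec:h}, and let $(x_j)_{j\in\mathbb Z}$ be a $\psi$-orbit in $U(\KK)$. The spaces $T_j=T_{x_j}X$ form a chain as in \eqref{eq:G}. Let $B_j:T_j\to T_{j-1}$ be the projection onto $T_j^0$ followed by $A_{j-1}^{-1}$. Its matrix is a regular function of $(x_{j-2},\dots,x_{j+1})$. Since $h(x_j)=(q/p^t)^jh(x_0)$ and $p^t<q$, we obtain
\begin{equation}\label{eq:sum}
\sum_{j\le0}h(B_j)\le c_1h(x_0),
\end{equation}
where $c_1$ depends neither on $\KK$, nor on the orbit, nor on $t$. Also choose $c_2$ such that our basis comes from a map $\OO(-c_2)^n\to\Omega_X$ which is an isomorphism over $U$.

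Take $P\in U(k)$ as in Fact~\ref{fact:H}, and an integer $m>c_1+c_2+1$. Let $C$ be the intersection of $X$ with $n-1$ general hypersurfaces of degree $m$ through $P$. By Bertini's theorem, $C$ is a smooth irreducible curve in the smooth locus of $X$. It is not contained in $\Sigma$, and $g$ is non-constant on it. Put $\KK=\overline{k(C)}$ and let $x\in C(\KK)$ be the generic point, so that $h(x)=\deg C$.

We claim that every nonzero covector $\omega$ at $x$ which kills $T_xC$ satisfies
\begin{equation}\label{eq:pos}
h(\omega)\ge(m-c_2)h(x).
\end{equation}
Indeed, on a finite cover $\pi:C'\to C$ it spans a line subbundle of $\pi^*\Omega_X$ of degree at least $-(h(\omega)+c_2h(x))\deg\pi$. This subbundle lies in the pullback of the conormal bundle $\OO_C(-m)^{n-1}$, so its degree is at most $-m\,h(x)\deg\pi$.

\emph{Step 2: a two-sided orbit.}
The set $O\subseteq U$ of conjugates of $P$ over $\mathbb F_{p^\ell}$ is permuted by $\Phi$. So $\Phi$ induces a homeomorphism $\hat\Phi$ of the noetherian space $\hat X=\coprod_{P'\in O}\operatorname{Spec}\hat\OO_{X,P'}$. Let $\xi\in\hat X$ be the generic point of the branch of $C$ at $P$. For $j\in\mathbb Z$, let $C_j$ be the closure of the image of $\hat\Phi^j(\xi)$ in $X$. These curves meet $U$, and $\Phi(C_j)=C_{j+1}$.

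Let $Y\subseteq X$ be closed with $\Phi(Y)\subseteq Y$. Then $\hat\Phi$ maps the preimage of $Y$ in $\hat X$ into itself, hence onto itself by noetherianity. So if $Y$ contains one $C_j$, it contains them all.

We apply this to the closure of $\bigcup_{j\ge J}C_j$. We also apply it to the closure of $\bigcup_{j\le-J}C_j$, which for large $J$ is independent of $J$ and hence invariant. It follows that every forward or backward tail is dense in $\mathbf Z=\overline{\bigcup_jC_j}$. Thus $\Phi$ permutes the components of $\mathbf Z$. By the pigeonhole principle we can choose components $Z_j\supseteq C_j$ with $\Phi(Z_j)=Z_{j+1}$ for all $j\in\mathbb Z$. Put $Z=Z_0$ and $e=\dim Z$. It remains to prove that $Z$ is full.

Fix a slope $t<\log_pq$. Choose $y_j\in C_j(\KK)$ with $y_0=x$ and $\Phi(y_j)=y_{j+1}$, and put
\[
x_j=F^{-jt}y_j,\qquad Y_j=F^{-jt}Z_j.
\]
Then $(x_j)$ is a $\psi$-orbit in $U$, we have $x_j\in Y_j$, and $(Y_j)$ is a periodic sequence with $\psi(Y_j)=Y_{j+1}$.

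\emph{Step 3: the tangent spaces of $Y_j$ split generically.}
Along a general orbit segment in the $Y_j$, put
\[
a_j=\dim(TY_j\cap T_j^+),\qquad b_j=\dim\big(TY_j\cap(T_j^0\oplus T_j^-)\big).
\]
Clearly $a_j+b_j\le e$. The reduced graph of $\psi:Y_j\to Y_{j+1}$ has an $e$-dimensional tangent space inside $G_j$. Projecting it to $T_{j+1}$ gives $a_j+b_{j+1}\ge e$. By periodicity all these inequalities are equalities. So $a_j$ is constant, and $TY_j$ is stable under the projection onto $T_j^+$. The same argument applies to $T_j^-$. Hence
\begin{equation}\label{eq:TY}
TY_j=(TY_j\cap T_j^+)\oplus(TY_j\cap T_j^0)\oplus(TY_j\cap T_j^-),
\end{equation}
with dimensions $e^+,e^0,e^-$ independent of $j$.

Call $j$ \emph{regular} if $Y_j$ is smooth at our point $x_j$ and \eqref{eq:TY} holds there with these dimensions. This is so whenever $x_{j-1}$ avoids a certain proper closed subset of $Y_{j-1}$. These subsets and their Frobenius twists are finite in number. By Step 2, there are therefore regular indices tending to $+\infty$ and to $-\infty$.

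\emph{Step 4: transport of the tangent line of $C$.}
Let $v$ span $T_xC$, and put $v_j=B_{j+1}\cdots B_0v$ for $j<0$. We claim that
\begin{equation}\label{eq:claim}
v_{-N}\in T_{x_{-N}}Y_{-N}\qquad\text{for every regular }-N<0.
\end{equation}
This needs proof because $\psi$ is not a morphism and the index $0$ need not be regular.

Choose a regular $M>0$. Let $\mathcal P$ be the scheme of sequences $(z_{-N},\dots,z_M)$ with all $(z_j,z_{j+1})\in\Gamma$. Near the point $(x_j)$, define $\mathcal P'\subseteq\mathcal P$ by two conditions:
\begin{itemize}
\item $z_M\in Y_M$;
\item $u(z_{-N})=0$ for every local function $u$ which vanishes on $Y_{-N}$ and whose differential at $x_{-N}$ kills $T^0_{-N}\oplus T^-_{-N}$.
\end{itemize}
By \eqref{eq:sol} and \eqref{eq:TY}, the tangent space of $\mathcal P'$ is
\begin{equation}\label{eq:TP}
(TY_{-N}\cap T_{-N}^+)\oplus(TY_M\cap T_M^0)\oplus(TY_M\cap T_M^-),
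\end{equation}
of dimension $e$. But $\mathcal P'$ contains the $e$-dimensional variety $\mathcal P_Y$ of orbit segments starting in $Y_{-N}$. So $\mathcal P'=\mathcal P_Y$ as schemes near $(x_j)$.

Choose $\gamma\in C(\KK[[\epsilon]])$ with $\gamma\equiv x+\epsilon v\pmod{\epsilon^2}$, and put $\eta=\epsilon^{1/p^{Mt}}$. For $0\le j\le M$, the points $\psi^j\gamma$ lie in $Y_j(\KK[[\eta]])$, and consecutive pairs lie in $\Gamma$. Over $R=\KK[[\eta]]/(\eta\epsilon)$ define
\[
z_j=\psi^j\gamma\quad(j>0),\qquad z_0=x+\epsilon(v-v^+),\qquad z_j=x_j+\epsilon v_j\quad(j<0).
\]
The element $\epsilon$ kills the maximal ideal of $R$, and $(v^+,0)$ is tangent to $\Gamma$. Hence $(z_0,z_1)\in\Gamma(R)$. The earlier pairs lie in $\Gamma(R)$ by \eqref{eq:G}. Since $z_M\in Y_M(R)$ and $v_{-N}\in T^0_{-N}$, we have $(z_j)\in\mathcal P'(R)=\mathcal P_Y(R)$. Thus $z_{-N}\in Y_{-N}(R)$, which is \eqref{eq:claim}.

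\emph{Step 5: the height inequality.}
Suppose that $e^0<\dim T^0$. Fix generators for the ideals of the finitely many $Y_j\cap U$. For each regular $-N<0$, one generator $u$ for $Y_{-N}$ has $du\ne0$ on $T^0_{-N}$. The covector
\[
\omega=du(x_{-N})\circ B_{-N+1}\circ\dots\circ B_0
\]
is nonzero, and it kills $v$ by \eqref{eq:claim}. By \eqref{eq:pos} and \eqref{eq:sum},
\[
(m-c_2)h(x)\le h(\omega)\le c_1h(x)+c_3(p^t/q)^Nh(x),
\]
where $c_3$ depends on $Z$ but not on $N$. Letting $N\to\infty$ contradicts the choice of $m$.

So $e^0=\dim T^0$, which is the multiplicity of $t$. The description \eqref{eq:TP} of the tangent space of $\mathcal P_Y$ also holds at general orbit segments of any length $N$. This space injects into the tangent spaces at the two ends, with ranks $e^++e^0$ and $e^0+e^-$. By \eqref{eq:mu}, $Z$ has $\mu(N,Nt)=e^0$ for all sufficiently divisible $N$.

By $(*)$, each slope $t<\log_pq$ of $X$ is thus a slope of $Z$ with at least the same multiplicity. Hence $\sigma_Z(\log_pq)\ge\sigma_X(\log_pq)$. The reverse inequality is Lemma~\ref{lem:val}(i).
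\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any $d+1$ elements of $K$ satisfy a nonzero polynomial over $\mathbb F_p$, whose zero set is $F$-invariant. So (C) excludes (A).

To prove that one of them holds, we may assume that $X$ is normal of dimension $n\ge1$. If $d$ is infinite, we replace $K$ by an algebraically closed field of definition of finite transcendence degree at least $\max(2,n)$, over which (C) is impossible. So $d$ is finite. We will use that the closures of the tails of an orbit stabilize to a closed set whose components are periodic.

\emph{Case 1: $d=1$ and $(X,\Phi)$ is defined over $k$.}
Apply Section~\ref{sec:red} over $k$. If $r\ge2$, then (C) holds by Lemma~\ref{lem:C}. Otherwise let $\Sigma$ be the closed set of Proposition~\ref{prop:nondense}, enlarged so that $\tau$ is regular outside it. Apply Proposition~\ref{prop:curve}, with $g=\tau_1$ if $r=1$. The resulting $Z$ is full and horizontal and is not contained in $\Sigma$. So $Z=X$.

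Identify $K$ with $\overline{k(C)}$ and let $\alpha\in C(K)$ be the generic point. By Corollary~\ref{cor:rigid}, the closure of a far tail of the orbit of $\alpha$ is defined over $k$. It therefore contains $\Phi^j(C)$ for all large $j$, and so it equals $X$.

\emph{Case 2: $d\ge2$.}
Apply Section~\ref{sec:red} over $K$. If $r>d$, then (C) holds, so assume $r\le d$. After passing to an iterate, $\tau_i\circ\Phi=\tau_i^q$ for all $i$. Define $\Sigma$ as in Case 1.

Spread out $X$, $\Phi$, the polarization and $\Sigma$ flatly over a smooth $k$-variety $B$ with $K=\overline{k(B)}$. By Lemma~\ref{lem:general}, there is $b\in B(k)$ such that $X_b$ is a variety, $\Sigma_b\ne X_b$ and $\sigma_{X_b}=\sigma_X$. Proposition~\ref{prop:curve} gives $C\subseteq Z\subseteq X_b$ with $C\not\subseteq\Sigma_b\cup\operatorname{Sing}X_b$.

Choose a monomial valuation of $k(B)$ at $b$ whose positive real weights have rational rank $d-1$, and extend it to $K$. Its residue field $k_1$ has transcendence degree $1$ over $k$. Let $\bar\alpha\in C(k_1)$ be a generic point of $C$. By Hensel's lemma, the points of $X(K)$ reducing to $\bar\alpha$ form a nonempty open set $\mathcal V$ in the valuation topology.

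The set $\mathcal V$ is Zariski dense, and the dominant map $\tau$ is open for this topology on a dense Zariski open set. So $\tau(\mathcal V\setminus\Sigma)$ has nonempty interior in $K^r$. A proper subfield of $K$ has empty interior, and $r\le d$. Choosing one coordinate at a time, we find $\alpha\in\mathcal V\setminus\Sigma$ such that the $\tau_i(\alpha)$ are algebraically independent over $k$.

Let $\mathbf Y$ be the closure of a far tail of the orbit of $\alpha$. For each component $Y$, consider its closure $\mathcal Y$ over the valuation ring. The components of the special fibre of $\mathcal Y$ have dimension $\dim Y$ and are periodic, so they are defined over $k$ by Corollary~\ref{cor:rigid}. Together these special fibres contain $\Phi_b^j(\bar\alpha)$, and hence $\Phi_b^j(C)$, for all large $j$. Thus $Z\subseteq W$ for some $Y$ and some component $W$ of the special fibre of $\mathcal Y$.

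Take a valuation of $K(Y)$ dominating $\OO_{\mathcal Y,W}$. Lifts of a transcendence basis of $k_1(W)/k_1$ form a transcendence basis of $K(Y)/K$, and our valuation extends the Gauss valuation in these variables. So its residue field is finite over $k_1(W)$. Lemma~\ref{lem:val}(i) now gives, at the point $\log_pq$,
\[
\sigma_X\ge\sigma_Y\ge\sigma_W\ge\sigma_Z=\sigma_{X_b}=\sigma_X.
\]
Hence $Y$ is full. Also $Y\not\subseteq\Sigma$, because $W\not\subseteq\Sigma_b$. So $Y\setminus\Sigma$ contains some $\Phi^j(\alpha)$, where the $\tau_i$ take the values $\tau_i(\alpha)^{q^j}$. These are algebraically independent over $k$, so $Y$ is horizontal. Proposition~\ref{prop:nondense} forces $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
The map $\Phi^*$ permutes the extremal rays of the nef cone. After passing to an iterate, it multiplies each ray by a positive integer. Group the rays by these integers. We obtain semiample line bundles $L_1,\dots,L_s$ with ample product and $\Phi^*L_i\cong L_i^{\otimes q_i}$, where $q_1>\dots>q_s\ge1$.

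Then $\Phi$ descends to an endomorphism $\Phi_i$ of $X_i=\operatorname{Proj}\bigoplus_jH^0(X,L_i^{\otimes j})$, and these systems are defined over $k$ if $(X,\Phi)$ is. The morphism $X\to\prod X_i$ is finite, and it is surjective by Lemma~\ref{lem:prod}.

Each $\Phi_i$ satisfies Conjecture~\ref{conj}. For $q_i\ge2$ this is Theorem~\ref{thm:main}. For $q_i=1$, the closure of the positive powers of $\Phi_i$ is a linear algebraic group, and Rosenlicht's theorem \cite{Ro} gives (A) or (B).

If some $\Phi_i$ satisfies (B) or (C), then so does $\Phi$. Otherwise choose $\alpha_i\in X_i(K)$ with dense orbit for each $i$. Every arithmetic progression in such an orbit is again dense. So a periodic component of the closure of a far tail of the orbit of $(\alpha_1,\dots,\alpha_s)$ surjects onto each $X_i$. By Lemma~\ref{lem:prod} it equals $\prod X_i$. Any preimage of $(\alpha_1,\dots,\alpha_s)$ in $X(K)$ then has a Zariski dense orbit.
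\end{proof}

\end{document}
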